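\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\def\<{\langle}
\def\>{\rangle}
\def\E{{\mathbb E}}
\def\R{{\mathbb R}}
\def\LL{{\mathbb L}}
\def\cA{{\mathcal A}}
\def\cE{{\mathcal E}}
\def\cG{{\mathcal G}}
\def\cL{{\mathcal L}}
\def\cP{{\mathcal P}}
\def\cT{{\mathcal T}}
\def\ba{{\mathbf a}}
\def\bc{{\mathbf c}}
\def\bn{{\mathbf n}}
\def\bq{{\mathbf q}}
\def\eps{\varepsilon}
\def\Lip{\mathrm{Lip}}
\def\hC{$(\mathbf C)$}
\def\hCw#1{$(\mathbf C_{#1})$}
\def\hD#1{$(\mathbf D_{#1})$}
\def\hH#1{$(\mathbf H_{#1})$}
\def\hT#1{$(\mathbf T_{#1})$}
\def\hL{$(\mathbf L_\ell)$}
\def\hA{$(\mathbf A)$}

\title[Boltzmann and McKean--Vlasov type flows]{A necessary and sufficient condition for Boltzmann and McKean--Vlasov type flows}
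\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alfonsi and Bally constructed a flow on the Wasserstein space for jump equations of Boltzmann and McKean--Vlasov type with Lipschitz coefficients. For continuous coefficients with linear growth, we show that a flow with Lipschitz constant $e^{\lambda t}$ exists if and only if a one-sided inequality holds on Kantorovich potentials. For binary interactions this inequality involves only three points, and it gives the best $\lambda$. For arbitrary Borel coefficients, we show that a Lipschitz flow, when it exists, accounts for all the weak solutions. Under the assumption of Alfonsi and Bally, it follows that the weak solution is unique and the Boltzmann process is unique in law, which answers their question. Uniqueness in law can fail under the one-sided condition alone. We also estimate the errors of the Euler and particle schemes, and we apply the results to the truncation of hard potentials.
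\end{abstract}

\maketitle

\section{Introduction}

Let $\cP_1$ be the set of probability measures $\rho$ on $\R^d$ such that $|\rho|:=\int|x|\rho(dx)<\infty$, equipped with the Wasserstein distance $W_1$, and write $\<\varphi,\rho\>=\int\varphi\,d\rho$. This paper is about the equation
\begin{equation}\label{weak}
\<\varphi,f_t\>=\<\varphi,f_0\>+\int_0^t\cA(f_s,\varphi)\,ds,\qquad \varphi\in C^1_b(\R^d),
\end{equation}
where
\begin{align*}
\cA(\rho,\varphi)={}&\int b(x,\rho)\cdot\nabla\varphi(x)\,\rho(dx)\\
&+\iiint\big(\varphi(x+c(v,z,x,\rho))-\varphi(x)\big)\gamma(v,z,x,\rho)\,\mu(dz)\rho(dv)\rho(dx)
\end{align*}
and $\mu$ is a $\sigma$-finite measure on a space $E$. A particle at $x$ moves with velocity $b$, meets a partner $v$ at rate $\gamma$, and then jumps by $c$. The integration in $v$ is an interaction of Boltzmann type, and the last argument of the coefficients is one of McKean--Vlasov type. Following Tanaka~\cite{Ta}, one associates with \eqref{weak} a jump process with marginals $f_t$, the Boltzmann process.

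Alfonsi and Bally~\cite{AB} approach \eqref{weak} through flows. Let $\Theta_h\rho$ be the law obtained from $\rho$ after one Euler step of length $h$, and compare two maps of $\cP_1$ by
\[
d_*(\theta,\theta')=\sup_{\rho\in\cP_1}\frac{W_1(\theta\rho,\theta'\rho)}{1+|\rho|}.
\]
Their main result \cite[Theorem 3.5]{AB} holds under a Lipschitz assumption \hA, recalled in Section~\ref{frame}. It gives a unique flow $(\theta_t)$ with $d_*(\theta_h,\Theta_h)=O(h^2)$. The Euler schemes converge to it with order one, and
\begin{equation}\label{stab}
W_1(\theta_t\rho,\theta_t\xi)\le e^{\lambda t}W_1(\rho,\xi)
\end{equation}
for an explicit $\lambda$. The orbits of this flow solve \eqref{weak}, but \cite{AB} does not exclude other solutions. The authors ask whether every Boltzmann process has the marginals given by the flow. They prove it \cite[Proposition 3.9]{AB} under a stronger Lipschitz condition, which the usual parametrization of three-dimensional collisions does not satisfy.

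We replace \hA\ by the exact condition for \eqref{stab}. Call a flow $\theta$ a flow solution if $W_1(\theta_h\rho,\Theta_h\rho)=o(h)$ for every $\rho$. Suppose that the drift and the L\'evy measure are continuous with linear growth. Our main result, Theorem~\ref{main}, states that \emph{a flow solution satisfying \eqref{stab} exists if and only if}
\begin{equation}\label{diss}
\cA(\rho,\varphi)-\cA(\xi,\varphi)\le\lambda W_1(\rho,\xi)
\end{equation}
\emph{for all $\rho,\xi$ with smooth positive densities and some Kantorovich potential $\varphi$ of $(\rho,\xi)$.} If the coefficients have a modulus of continuity $\omega$, the Euler scheme of step $h$ has local error $O(h\omega(h))$ and global error $O(\omega(h))$. No condition of Dini or Osgood type is imposed on $\omega$. Under \hA\ one may take $\omega$ linear, and the theorem of \cite{AB} is recovered with the same $\lambda$.

Condition \eqref{diss} can be made pointwise. For binary interactions it is equivalent, with the same $\lambda$, to an inequality between three points (Theorem~\ref{three}). When the dependence on the law is Lipschitz, it is equivalent to an inequality between two points, up to a change of $\lambda$ (Theorem~\ref{two}).

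The uniqueness question is answered with no regularity assumption. For Borel coefficients, the weak solutions are exactly the absolutely continuous curves that are tangent to the Euler step at almost every time. Hence, \emph{if a Lipschitz flow solution exists, every weak solution is one of its orbits} (Theorem~\ref{weakthm}). If the coefficients are moreover continuous, and Lipschitz in the law, then \eqref{diss} makes the Boltzmann process unique in law. This covers \hA. Without the Lipschitz dependence on the law, the process may fail to be unique although its marginals are unique (Theorem~\ref{process}).

Sufficient conditions of Lipschitz type for L\'evy type generators were given by Kolokoltsov~\cite{Ko}. More recently, Alfonsi, Bally and Caramellino~\cite{ABC} obtained flows in $W_p$, $p\ge2$, and uniqueness of the marginals of the corresponding stochastic equations. Lim and Teoh~\cite{LT} proved well-posedness in a class of stable solutions. For linear operators, Guillen, Mou and \'Swi\k{e}ch~\cite{GMS} proved comparison principles under transport conditions on the L\'evy measures. These works allow jumps of infinite variation, which we do not treat, and they do not characterize the existence of the flow. One-sided conditions in $W_2$, without jumps, are studied by Cavagnari, Savar\'e and Sodini~\cite{CSS}. For linear Markov processes, \eqref{stab} is a bound on the coarse Ricci curvature~\cite{Ve}, and on graphs our two-point inequality is the curvature formula of M\"unch and Wojciechowski~\cite{MW}. The differentiation of a Wasserstein distance by means of potentials goes back, for jump processes, to Alfonsi, Corbetta and Jourdain~\cite{ACJ}. We combine it with a regularization in the manner of DiPerna and Lions~\cite{DL}. Their commutator vanishes here for merely continuous coefficients, because it is tested only against Lipschitz functions.

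Section~\ref{abs} contains a one-sided substitute for the sewing lemma. Section~\ref{jump} proves the results above. It also shows that continuity cannot be dropped, that the local error bound is optimal for every $\omega$, and that the global one is optimal for a logarithmic $\omega$. We do not determine the optimal global rate for H\"older moduli. Section~\ref{particles} extends the particle approximation of \cite{AB}. Section~\ref{boltz} treats another question of \cite{AB}, the limit of the truncated flows for hard potentials. The examples are verified in the appendix.

\section{Abstract one-sided sewing lemma}\label{abs}

The arguments of this section are classical in substance. They follow Martin's theorem on dissipative equations~\cite{Ma}, its metric versions~\cite{Pa}, and the error formula for Lipschitz semigroups in~\cite{Br}. We prove the form that we need.

Let $(V,D)$ be a complete metric space and let $\Theta_h:V\to V$, $h\ge0$, be maps with $\Theta_0=Id$. We assume that for some function $m:V\to\R_+$,
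\begin{equation}\tag{$\mathbf H_0$}
D(\Theta_tu,\Theta_su)\le m(u)|t-s|.
\end{equation}

\begin{definition}
The defect of a curve $g$ at time $t$ is
\[
e_g(t)=\limsup_{h\downarrow0}h^{-1}D(g_{t+h},\Theta_hg_t),
\]
and $g$ is tangent at $t$ if $e_g(t)=0$. A flow solution is a semigroup $(\theta_t)_{t\ge0}$ of maps of $V$, with $\theta_0=Id$, such that $D(\theta_hu,\Theta_hu)=o(h)$ for each $u$. It is Lipschitz if $\sup_{t\le T}\Lip(\theta_t)<\infty$ for all $T$. It is $\lambda$-Lipschitz if $\Lip(\theta_t)\le e^{\lambda t}$ for all $t$.
\end{definition}

Let $\lambda\in\R$ and $\lambda_+=\max(\lambda,0)$, and let $\sigma(v,s)$ be the defect at time $s$ of the curve $t\mapsto\Theta_tv$. We use two hypotheses.
\begin{itemize}
\item[\hH1] (One-sided Lipschitz property) For all $u,v\in V$,
\[
\liminf_{h\downarrow0}h^{-1}\big(D(\Theta_hu,\Theta_hv)-D(u,v)\big)\le\lambda D(u,v).
\]
\item[\hH2] (Sewing property, without a rate) The function $m$ is locally bounded and, for each $u$, $\sigma(v,s)\to0$ as $(v,s)\to(u,0)$.
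\end{itemize}

\begin{lemma}\label{comp}
Assume \hH1. Let $f,g$ be absolutely continuous curves with $e_f+e_g\le\eps$ almost everywhere, for an integrable function $\eps$. Then
\[
D(f_t,g_t)\le e^{\lambda t}D(f_0,g_0)+\int_0^te^{\lambda(t-s)}\eps(s)\,ds.
\]
\end{lemma}
\begin{proof}
The function $w(t)=D(f_t,g_t)$ is absolutely continuous. For almost every $t$ we have $w(t+h)\le D(\Theta_hf_t,\Theta_hg_t)+h\eps(t)+o(h)$. Thus $w'\le\lambda w+\eps$ almost everywhere.
\end{proof}

\begin{lemma}\label{orbit}
Let $\theta$ be a Lipschitz flow solution. Its orbits are locally Lipschitz and tangent at every time. Conversely, let $f$ be tangent at almost every time of $[0,T]$. Suppose that $m(f_s)\le k(s)$ and $D(f_s,f_{s'})\le\int_s^{s'}k$ for an integrable function $k$. Then $f_t=\theta_tf_0$ on $[0,T]$.
\end{lemma}
\begin{proof}
Let $C\ge1$ bound $\Lip(\theta_t)$ for $t\le T$. For $h\le T$ we have $D(\theta_hu,u)\le nC\,D(\theta_{h/n}u,u)$. Letting $n\to\infty$ gives $D(\theta_hu,u)\le Cm(u)h$. With the semigroup property, this proves the first claim.

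Fix $t\le T$ and put $\psi(s)=D(\theta_{t-s}f_s,\theta_tf_0)$. For $s<s'\le t$,
\[
|\psi(s')-\psi(s)|\le C\,D(f_{s'},\theta_{s'-s}f_s).
\]
Choose $r\in[s,s']$ with $(s'-s)k(r)\le\int_s^{s'}k$. Then
\[
D(f_{s'},\theta_{s'-s}f_s)\le D(f_{s'},f_r)+D(f_r,\theta_{s'-s}f_r)+C\,D(f_r,f_s)\le3C\int_s^{s'}k.
\]
So $\psi$ is absolutely continuous. Its right derivative vanishes wherever $f$ is tangent, hence $\psi(t)=\psi(0)=0$.
\end{proof}

\begin{lemma}[One-sided sewing lemma]\label{sew}
Assume \hH2. A $\lambda$-Lipschitz flow solution $\theta$ exists if and only if \hH1 holds. It is then the only Lipschitz flow solution, and $D(\theta_tu,\theta_su)\le e^{\lambda_+T}m(u)|t-s|$ for $s,t\le T$.
\end{lemma}
\begin{proof}
If $\theta$ exists, then $D(\Theta_hu,\Theta_hv)\le e^{\lambda h}D(u,v)+o(h)$, which gives \hH1.

Assume \hH1 and fix $u$. Choose $r,K>0$ such that $m\le K$ on the closed ball $B(u,r)$, and let $T=r/K$. For $\eps>0$ we build a curve $g^\eps$, starting from $(t_0,u_0)=(0,u)$. Given $(t_j,u_j)$, let
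\[
\delta_j=\sup\{\delta\le T-t_j:\ \sigma(u_j,s)\le\eps\text{ for all }s\le\delta\},
\]
which is positive by \hH2. Set $t_{j+1}=t_j+\delta_j/2$, $g^\eps_t=\Theta_{t-t_j}u_j$ on $[t_j,t_{j+1}]$, and $u_{j+1}=g^\eps_{t_{j+1}}$. By induction, $g^\eps$ is $K$-Lipschitz and stays in the ball. Hence $(t_j,u_j)$ converges to some $(t_*,u_*)$, and $\delta_j\to0$. If $t_*<T$, then \hH2 at $u_*$ would bound $\delta_j$ from below. So $g^\eps$ is defined on $[0,T)$, with defect at most $\eps$.

By Lemma~\ref{comp}, $g^\eps$ converges uniformly to a Lipschitz curve $f$ as $\eps\to0$. Apply the same lemma to $s\mapsto g^\eps_{t+s}$ and $s\mapsto\Theta_sf_t$, and let $\eps\to0$. This gives
\[
D(f_{t+h},\Theta_hf_t)\le he^{\lambda_+h}\sup_{s\le h}\sigma(f_t,s)=o(h),
\]
so $f$ is tangent at every time.

Locally Lipschitz tangent curves can be concatenated, and by Lemma~\ref{comp} they are determined by their starting point. Let $f$ be the maximal one from $u$, defined on $[0,T^*)$. Lemma~\ref{comp} gives
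\[
D(f_{t+h},f_t)\le e^{\lambda t}D(f_h,u)\le e^{\lambda t}(m(u)h+o(h)).
\]
If $T^*$ were finite, $f$ would thus be Lipschitz, have a limit at $T^*$, and extend beyond $T^*$. So $T^*=\infty$, and we set $\theta_tu=f_t$. The semigroup property, the Lipschitz constant and uniqueness follow from Lemma~\ref{comp} and the first claim of Lemma~\ref{orbit}.
\end{proof}

\section{Jump type equations}\label{jump}

\subsection{Framework and assumptions}\label{frame}

We write $\Lip_1$ for the set of $1$-Lipschitz functions on $\R^d$. A \emph{potential} of $(\rho,\xi)$ is a function $\varphi\in\Lip_1$ with $\<\varphi,\rho-\xi\>=W_1(\rho,\xi)$. By Kantorovich--Rubinstein duality, potentials exist, and they satisfy $\varphi(x)-\varphi(y)=|x-y|$ almost surely under every optimal coupling.

Let $\LL$ be the cone of pairs $\ba=(b,\nu)$, where $b\in\R^d$ and $\nu$ is a positive measure on $\R^d\setminus\{0\}$ with $\int|y|\nu(dy)<\infty$. We give it the distance
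\[
\|\ba-\ba'\|=|b-b'|+\sup\Big\{\int\varphi\,d(\nu-\nu'):\ \varphi\in\Lip_1,\ \varphi(0)=0\Big\}.
\]
Thus $\|\ba\|=|b|+\int|y|\nu(dy)$. Finitely supported measures are dense, so $\LL$ is separable. The supremum may be taken over a countable set, so measurable kernels define Borel maps into $\LL$. If $\varphi$ is Lipschitz and differentiable at $x$, put
\[
L_\ba\varphi(x)=b\cdot\nabla\varphi(x)+\int(\varphi(x+y)-\varphi(x))\nu(dy).
\]
Then
\begin{equation}\label{Lbound}
|L_\ba\varphi(x)-L_{\ba'}\varphi(x)|\le\Lip(\varphi)\|\ba-\ba'\|.
\end{equation}
Let $P^\ba_t$ be the semigroup of the L\'evy process with generator $L_\ba$. For a Borel field $\bc:\R^d\to\LL$ with $\<\|\bc\|,\rho\><\infty$, define $S^\bc_h\rho\in\cP_1$ by
\[
\<\varphi,S^\bc_h\rho\>=\int P_h^{\bc(x)}\varphi(x)\,\rho(dx).
\]

From now on, the \emph{coefficients} are a Borel map $\ba:\R^d\times\cP_1\to\LL$ such that
\[
m(\rho):=\int\|\ba(x,\rho)\|\,\rho(dx)<\infty\qquad\text{for all }\rho\in\cP_1.
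\]
We set
\[
\cA(\rho,\varphi)=\int L_{\ba(x,\rho)}\varphi(x)\,\rho(dx),\qquad\Theta_h\rho=S_h^{\ba(\cdot,\rho)}\rho.
\]
The first expression is defined when $\varphi$ is Lipschitz and differentiable $\rho$-almost everywhere. By Rademacher's theorem, this covers every Lipschitz $\varphi$ if $\rho$ has a density. The measure $\Theta_t\rho$ is the law at time $t$ of the \emph{frozen process} $X$: here $X_0\sim\rho$ and, given $X_0$, the increments of $X$ form a L\'evy process with characteristics $\ba(X_0,\rho)$.

In the notation of the introduction, $\nu(x,\rho)$ is the image of $\rho(dv)\mu(dz)du$ under
\[
Q(v,z,u,x,\rho)=c(v,z,x,\rho)1_{\{0\le u\le\gamma(v,z,x,\rho)\}},
\]
and $\Theta_h$ is the Euler step of \cite{AB}. A \emph{weak solution} is a measurable family $(f_t)$ in $\cP_1$ that satisfies \eqref{weak} and for which $t\mapsto m(f_t)$ is locally integrable. The last condition expresses the absolute convergence of the drift and jump terms.

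We consider the following assumptions. A modulus is a continuous concave nondecreasing function $\omega:\R_+\to\R_+$ with $\omega(0)=0$.
\begin{itemize}
\item[\hC] The map $\ba$ is continuous, and $\|\ba(x,\rho)\|\le M(1+|x|+|\rho|)$.
\item[\hCw\omega] $\|\ba(x,\rho)-\ba(y,\xi)\|\le\omega(|x-y|+W_1(\rho,\xi))$, for a modulus $\omega$.
\item[\hD\lambda] Every pair $\rho,\xi\in\cP_1$ with smooth positive densities has a potential $\varphi$ that satisfies \eqref{diss}.
\end{itemize}
Note that \hCw\omega\ implies \hC\ with $M=\|\ba(0,\delta_0)\|+\omega(1)$.

Assumption \hA\ of \cite{AB} requires first that $|b(x,\rho)-b(y,\xi)|\le L_b(|x-y|+W_1(\rho,\xi))$ and that $Q(0,\cdot,\cdot,0,\delta_0)$ be integrable. It also provides, for any $(v,x,\rho)$ and $(w,y,\xi)$, a function $\tilde Q$ with the same distribution as $Q(w,\cdot,\cdot,y,\xi)$ under $\mu(dz)du$, such that
\[
\iint|Q(v,z,u,x,\rho)-\tilde Q(z,u)|\,\mu(dz)du\le L_\mu\big(|v-w|+|x-y|+W_1(\rho,\xi)\big).
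\]
The right side therefore bounds the distance between the two image measures. Integrating $(v,w)$ against an optimal coupling of $\rho$ and $\xi$, we find that \hA\ implies
\begin{equation}\label{Alip}
\|\ba(x,\rho)-\ba(y,\xi)\|\le(L_b+L_\mu)|x-y|+(L_b+2L_\mu)W_1(\rho,\xi).
\end{equation}

\subsection{Preliminary results}

We apply Section~\ref{abs} with $(V,D)=(\cP_1,W_1)$. The frozen process satisfies $\E|X_t-X_s|\le m(\rho)|t-s|$, so \hH0 holds.

\begin{lemma}\label{levy}
Let $\varphi\in\Lip_1$.

{\rm(i)} For $\ba,\ba'\in\LL$, we have $|P^\ba_t\varphi-P^{\ba'}_t\varphi|\le t\|\ba-\ba'\|$. In particular,
\[
W_1(S^\bc_h\rho,S^{\bc'}_h\rho)\le h\<\|\bc-\bc'\|,\rho\>.
\]

{\rm(ii)} If $\varphi$ is differentiable $\rho$-almost everywhere, then $h^{-1}\<\varphi,\Theta_h\rho-\rho\>\to\cA(\rho,\varphi)$ as $h\downarrow0$.
\end{lemma}
\begin{proof}
(i) By mollification we may take $\varphi\in C^1\cap\Lip_1$. The two semigroups commute and preserve this class, and
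\[
\partial_sP^\ba_sP^{\ba'}_{t-s}\varphi=(L_\ba-L_{\ba'})P^\ba_sP^{\ba'}_{t-s}\varphi.
\]
It remains to use \eqref{Lbound}.

(ii) Fix $\ba=(b,\nu)$ and write the L\'evy process as $bt+Y_t$. The function $J(x)=\int(\varphi(x+y)-\varphi(x))\nu(dy)$ is bounded and continuous, and
\[
P_h^\ba\varphi(x)-\varphi(x+bh)=\int_0^h\E J(x+bh+Y_s)\,ds.
\]
So $h^{-1}(P^\ba_h\varphi(x)-\varphi(x))\to L_\ba\varphi(x)$ at each point of differentiability. This quotient is bounded by $\|\ba\|$, and dominated convergence concludes.
\end{proof}

\begin{lemma}\label{cont}
Assume \hC. If $Y_n\to Y$ in $L^1$, then
\begin{equation}\label{lift}
\E\|\ba(Y_n,\cL(Y_n))-\ba(Y,\cL(Y))\|\to0.
\end{equation}
Moreover \hH2 holds. Under \hCw\omega, we have $\sigma(\rho,s)\le(1+4M)(1+|\rho|)\omega(s)$.
\end{lemma}
\begin{proof}
The integrand in \eqref{lift} tends to $0$ in probability and is uniformly integrable. Also $m(\rho)\le2M(1+|\rho|)$. Let $X$ be the frozen process. Conditioning on $(X_0,X_s)$ and using Lemma~\ref{levy}(i), we get
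\[
\sigma(\rho,s)\le\E\|\ba(X_s,\Theta_s\rho)-\ba(X_0,\rho)\|.
\]
If $\rho_n\to\rho$ and $s_n\to0$, we can realize the frozen processes $X^n$ so that $X^n_0$ converges in $L^1$. Then $X^n_{s_n}$ has the same limit, and \eqref{lift} gives \hH2. Under \hCw\omega, Jensen's inequality bounds the last expectation by $\omega(2sm(\rho))$. We conclude with $\omega(Ks)\le\max(1,K)\omega(s)$.
\end{proof}

The next result connects the Euler step with the generator.

\begin{proposition}\label{dual}
{\rm(i)} If \hH1 holds, then \eqref{diss} holds for all $\rho,\xi\in\cP_1$ and every potential that is differentiable $(\rho+\xi)$-almost everywhere. In particular \hD\lambda\ holds.

{\rm(ii)} If \hC\ and \hD\lambda\ hold, then for all $\rho,\xi\in\cP_1$,
\begin{equation}\label{step}
W_1(\Theta_h\rho,\Theta_h\xi)\le e^{\lambda h}W_1(\rho,\xi)+o(h).
\end{equation}
In particular \hH1 holds.
\end{proposition}
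\begin{proof}
(i) For a potential $\varphi$,
\[
W_1(\Theta_h\rho,\Theta_h\xi)-W_1(\rho,\xi)\ge\<\varphi,\Theta_h\rho-\rho\>-\<\varphi,\Theta_h\xi-\xi\>.
\]
Divide by $h$ and use Lemma~\ref{levy}(ii).

(ii) Let $X$ be the frozen process from $\rho$, let $\mathbf A=\ba(X_0,\rho)$, and let $U$ be an independent standard Gaussian vector. The law $\rho^\eps_t$ of $X_t+\eps U$ has a smooth positive density. For $\varphi\in\Lip_1$, the function $\varphi^\eps(x)=\E\varphi(x+\eps U)$ is smooth and belongs to $\Lip_1$. Hence $t\mapsto\<\varphi,\rho^\eps_t\>=\E\varphi^\eps(X_t)$ is $C^1$, with derivative
\[
\E L_{\mathbf A}\varphi^\eps(X_t)=\E L_{\mathbf A}\varphi(X_t+\eps U).
\]
The equality holds because $L_{\mathbf A}$ commutes with convolutions. By \eqref{Lbound},
\begin{equation}\label{commut}
\Big|\frac d{dt}\<\varphi,\rho^\eps_t\>-\cA(\rho^\eps_t,\varphi)\Big|\le\E\|\ba(X_0,\rho)-\ba(X_t+\eps U,\rho_t^\eps)\|.
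\end{equation}
The right side does not depend on $\varphi$. By \eqref{lift}, it is at most some $\eta(h)$ for $t,\eps\le h$, where $\eta(h)\to0$ as $h\to0$. Define $\xi^\eps_t$ in the same way, and choose $\eta$ to serve for both measures.

The function $w(t)=W_1(\rho^\eps_t,\xi^\eps_t)$ is Lipschitz. Let $t\in(0,h)$ be a point of differentiability, and let $\varphi$ be the potential of $(\rho^\eps_t,\xi^\eps_t)$ given by \hD\lambda. We have $w(s)\ge\<\varphi,\rho^\eps_s-\xi^\eps_s\>$ for all $s$, with equality at $s=t$. The two sides therefore have the same derivative at $t$. With \eqref{commut}, this gives $w'(t)\le\lambda w(t)+2\eta(h)$. Consequently
\[
w(h)\le e^{\lambda h}w(0)+2he^{\lambda_+h}\eta(h),
\]
and \eqref{step} follows by letting $\eps\to0$.
\end{proof}

\subsection{Flows of measures}

For a grid $\cG=\{0=t_0<\dots<t_n=t\}$ with mesh $|\cG|$, the Euler scheme is $\Theta^\cG=\Theta_{t_n-t_{n-1}}\circ\dots\circ\Theta_{t_1-t_0}$.

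\begin{theorem}\label{main}
Assume \hC\ and let $\lambda\in\R$. A flow solution satisfying \eqref{stab} exists if and only if \hD\lambda\ holds. It is then the only Lipschitz flow solution, and
\[
d_*(\theta_t,\theta_s)\le2Me^{\lambda_+T}|t-s|,\qquad s,t\le T.
\]
If in addition \hCw\omega\ holds, then for every grid $\cG$ of $[0,t]$,
\begin{equation}\label{euler}
d_*(\theta_t,\Theta^\cG)\le(1+4M)\,e^{(\lambda_++2M)t}\;t\,\omega(|\cG|).
\end{equation}
In particular $d_*(\theta_h,\Theta_h)=O(h\omega(h))$ as $h\to0$.
\end{theorem}
\begin{proof}
Lemma~\ref{cont} gives \hH2, and Proposition~\ref{dual} shows that \hH1 is equivalent to \hD\lambda. Lemma~\ref{sew} then gives everything except \eqref{euler}.

Let $g_0=\rho$ and $g_s=\Theta_{s-t_j}g_{t_j}$ for $s\in[t_j,t_{j+1}]$. This curve is Lipschitz. Since $|\Theta_h\xi|\le|\xi|+2Mh(1+|\xi|)$, we have $1+|g_s|\le e^{2Ms}(1+|\rho|)$. By Lemma~\ref{cont}, the defect of $g$ on $[0,t)$ is at most $(1+4M)e^{2Mt}(1+|\rho|)\omega(|\cG|)$. Now apply Lemma~\ref{comp} to $g$ and $s\mapsto\theta_s\rho$.
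\end{proof}

The following examples, in dimension one, are verified in Appendix~\ref{app}.

\begin{proposition}\label{sharp}
{\rm(i)} For every modulus $\omega$, there are coefficients satisfying \hCw\omega\ and \hD0 such that $d_*(\theta_h,\Theta_h)\ge h\omega(h)/4$ for small $h$.

{\rm(ii)} Let $\omega\le1$ be a modulus with $\omega(r)/r\to\infty$ as $r\to0$, and let $x_h>0$ solve $2x_h=h\omega(x_h)$. There are coefficients satisfying \hCw{4\omega} and \hD0 such that $d_*(\theta_1,\Theta^\cG)\ge\omega(x_h)/(2e)$ for the uniform grid of $[0,1]$ with step $h=1/n$.

{\rm(iii)} There are bounded Borel coefficients satisfying \hD0 for which no Lipschitz flow solution exists.
\end{proposition}

If $\omega(r)=1/\log(1/r)$ near $0$, then $x_h\ge h^2$ for small $h$. Hence $\omega(x_h)\ge\omega(h)/2$, and the global rate in \eqref{euler} is attained. If $\omega(r)=r^\alpha$ near $0$ with $0<\alpha<1$, the lower bound has order $h^{\alpha/(1-\alpha)}$, whereas \eqref{euler} gives $h^\alpha$. We leave this gap open.

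\subsection{The weak equation}

We start with the linear equation
\begin{equation}\label{lin}
\<\varphi,g_t\>=\<\varphi,g_0\>+\int_0^t\<L_{\bc_s}\varphi,g_s\>\,ds,\qquad\varphi\in C^1_b(\R^d).
\end{equation}
Here $\bc:[0,T]\times\R^d\to\LL$ is Borel, and $L_{\bc_s}\varphi(x)$ stands for $L_{\bc_s(x)}\varphi(x)$. A solution is a measurable family in $\cP_1$ that satisfies \eqref{lin} and $\int_0^T\<\|\bc_s\|,g_s\>ds<\infty$. The next lemma is an analogue, with jumps and in $W_1$, of a property of the continuity equation \cite[Proposition 8.4.6]{AGS}.

\begin{lemma}\label{tangent}
A solution $g$ of \eqref{lin} satisfies $W_1(g_s,g_t)\le\int_s^t\<\|\bc_r\|,g_r\>dr$ for $s\le t$, and
\begin{equation}\label{tan}
W_1(g_{t+h},S_h^{\bc_t}g_t)=o(h)\qquad\text{for almost every }t.
\end{equation}
If \hC\ holds and $\bc_s=\ba(\cdot,g_s)$, then \eqref{tan} holds for every $t<T$.
\end{lemma}
\begin{proof}
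The distance $W_1$ can be computed with test functions in $C^1_b\cap\Lip_1$, so the first claim follows from \eqref{Lbound}. Riemann sums and dominated convergence then extend \eqref{lin} to test functions in $C^1_b([t,t+h]\times\R^d)$, with the usual additional time derivative.

Consider a field $\bq(x)=\sum_{i=1}^n\chi_i(x)\bq_i$, with $\bq_i\in\LL$ and $0\le\chi_i\in C^\infty_c$. Let $K$ bound both $\|\bq\|$ and the Lipschitz constant of $\bq$. For $\varphi\in C^1_b\cap\Lip_1$, put
\[
\psi_r(x)=P_r^{\bq(x)}\varphi(x)=F(x,r\chi_1(x),\dots,r\chi_n(x)),
\]
where $F(x,r_1,\dots,r_n)=P^{\bq_1}_{r_1}\cdots P^{\bq_n}_{r_n}\varphi(x)$. The function $F$ is $C^1_b$ on $\R^d\times\R_+^n$, so $\psi$ is $C^1_b$ on $[0,h]\times\R^d$. Lemma~\ref{levy}(i) gives
\[
|\psi_r(y)-P_r^{\bq(x)}\varphi(y)|\le rK|y-x|.
\]
This has two consequences. First, $\Lip(\psi_r)\le1+rK$. Second, for fixed $x$, the operator $L_{\bq(x)}$ applied to $\psi_r-P_r^{\bq(x)}\varphi$ is at most $rK^2$ in absolute value at the point $x$. That is,
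\[
|L_{\bq(x)}\psi_r(x)-\partial_r\psi_r(x)|\le rK^2.
\]
Test the equation with $\psi_{t+h-s}$, use \eqref{Lbound}, and take the supremum over $\varphi$. We obtain
\begin{equation}\label{nice}
W_1(g_{t+h},S^\bq_hg_t)\le(1+Kh)\int_t^{t+h}\<\|\bc_s-\bq\|,g_s\>\,ds+K^2h^2.
\end{equation}

Now restrict the $\bq_i$ to a countable dense subset of $\LL$, and the $\chi_i$ to a countable set that is uniformly dense in the nonnegative functions of $C_c$. The resulting countable family of fields is dense in $L^1(\rho;\LL)$ for every probability $\rho$, since it approximates all simple functions. Almost every $t$ satisfies $\<\|\bc_t\|,g_t\><\infty$ and is a Lebesgue point of all the functions $s\mapsto\<\|\bc_s-\bq\|,g_s\>$. For such a $t$, \eqref{nice} and Lemma~\ref{levy}(i) give
\[
\limsup_{h\downarrow0}h^{-1}W_1(g_{t+h},S_h^{\bc_t}g_t)\le2\inf_\bq\<\|\bc_t-\bq\|,g_t\>=0.
\]
In the last case of the statement, these functions of $s$ are continuous by \eqref{lift}, so every $t$ qualifies.
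\end{proof}

Parts (i) and (ii) of the next theorem assume no regularity of the coefficients.

\begin{theorem}\label{weakthm}
{\rm(i)} Let $f$ be a measurable curve in $\cP_1$ with $t\mapsto m(f_t)$ locally integrable. It is a weak solution if and only if it is locally absolutely continuous and tangent at almost every time.

{\rm(ii)} If a Lipschitz flow solution $\theta$ exists, every weak solution satisfies $f_t=\theta_tf_0$.

{\rm(iii)} Assume \hC. Then \hD\lambda\ holds if and only if a weak solution starts from every law and any two weak solutions satisfy $W_1(f_t,f'_t)\le e^{\lambda t}W_1(f_0,f'_0)$. In that case, every solution $g$ of \eqref{lin} satisfies
\begin{equation}\label{error}
W_1(g_t,\theta_tg_0)\le\int_0^te^{\lambda(t-s)}\<\|\bc_s-\ba(\cdot,g_s)\|,g_s\>\,ds.
\end{equation}
\end{theorem}
\begin{proof}
(i) Necessity is Lemma~\ref{tangent} with $\bc_t=\ba(\cdot,f_t)$. Conversely, for $\varphi\in C_b^1$ the function $\<\varphi,f_t\>$ is absolutely continuous. By Lemma~\ref{levy}(ii), its right derivative is $\cA(f_t,\varphi)$ wherever $f$ is tangent.

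(ii) Apply Lemma~\ref{orbit} with $k(s)=m(f_s)$.

(iii) Under \hD\lambda, the orbits given by Theorem~\ref{main} are weak solutions by (i), and there are no others by (ii). Conversely, weak solutions are tangent at time $0$ by Lemma~\ref{tangent}. Their stability thus implies \hH1, hence \hD\lambda. Finally, Lemmas~\ref{tangent} and~\ref{levy}(i) give $e_g(s)\le\<\|\bc_s-\ba(\cdot,g_s)\|,g_s\>$ almost everywhere, and Lemma~\ref{comp} gives \eqref{error}.
\end{proof}

\subsection{Pointwise criteria}

Let $\cT(x,y)$ be the set of $\varphi\in\Lip_1$ that are differentiable at $x$ and $y$ and satisfy $\varphi(x)-\varphi(y)=|x-y|$. For such a $\varphi$, the function $z\mapsto\varphi(x+z)-\varphi(y+z)$ is maximal at $0$. Hence $\nabla\varphi(x)=\nabla\varphi(y)$, and
\begin{equation}\label{transl}
L_\ba\varphi(x)\le L_\ba\varphi(y)\qquad\text{for every }\ba\in\LL.
\end{equation}
If $x\ne y$, the common gradient is $(x-y)/|x-y|$.

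We first consider binary interactions:
\begin{equation}\label{binary}
\ba(x,\rho)=\int\bn(x,v)\rho(dv),\qquad\|\bn(x,v)\|\le M(1+|x|+|v|),
\end{equation}
with $\bn:\R^{2d}\to\LL$ continuous. Then \hC\ holds, by the argument used for \eqref{lift}. The effect of an encounter on both particles is
\[
\Lambda_\varphi(x,v)=L_{\bn(x,v)}\varphi(x)+L_{\bn(v,x)}\varphi(v).
\]

\begin{theorem}\label{three}
Assume \eqref{binary}. A flow solution satisfying \eqref{stab} exists if and only if
\begin{equation}\label{3pt}
\Lambda_\varphi(x,v)-\Lambda_\varphi(y,v)\le\lambda|x-y|
\end{equation}
for all $x,y,v\in\R^d$ and all $\varphi\in\cT(x,y)$ that are differentiable at $v$.
\end{theorem}
\begin{proof}
Since $\Lambda_\varphi$ is symmetric, we have the polarization identity (used in $W_1$ by Norris~\cite{No})
\begin{equation}\label{polar}
\cA(\rho,\varphi)-\cA(\xi,\varphi)=\frac12\iint\Lambda_\varphi(x,v)\,(\rho-\xi)(dx)\,(\rho+\xi)(dv).
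\end{equation}
Assume \eqref{3pt}. Let $\rho,\xi$ have densities, let $\varphi$ be a potential, and let $\pi$ be an optimal coupling. Then $\varphi\in\cT(x,y)$ for $\pi$-almost every $(x,y)$. The right side of \eqref{polar} is the integral of $\Lambda_\varphi(x,v)-\Lambda_\varphi(y,v)$ against $\pi(dx,dy)\frac{\rho+\xi}2(dv)$, so it is at most $\lambda W_1(\rho,\xi)$. Thus \hD\lambda\ holds, and Theorem~\ref{main} applies.

Conversely, if the flow exists then \hH1 holds. Take $x,y,v,\varphi$ as in the statement, and put $\rho=(1-\eps)\delta_v+\eps\delta_x$ and $\xi=(1-\eps)\delta_v+\eps\delta_y$. Then $W_1(\rho,\xi)=\eps|x-y|$ and $\varphi$ is a potential. Proposition~\ref{dual}(i) and \eqref{polar} give
\[
\eps\big(\Lambda_\varphi(x,v)-\Lambda_\varphi(y,v)\big)+O(\eps^2)\le\lambda\eps|x-y|.
\]
Divide by $\eps$ and let $\eps\to0$.
\end{proof}

For general interactions, we consider two further conditions.
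\begin{itemize}
\item[\hL] $\|\ba(x,\rho)-\ba(x,\xi)\|\le\ell W_1(\rho,\xi)$ for all $x,\rho,\xi$.
\item[\hT k] $L_{\ba(x,\eta)}\varphi(x)-L_{\ba(y,\eta)}\varphi(y)\le k|x-y|$ for all $\eta\in\cP_1$, all $x,y$ and all $\varphi\in\cT(x,y)$.
\end{itemize}

\begin{theorem}\label{two}
Assume \hC\ and \hL. Then \hT k implies \hD{k+\ell}, and \hD\lambda\ implies \hT{\lambda+\ell}.
\end{theorem}
\begin{proof}
Let $\rho,\xi,\varphi,\pi$ be as in the first part of the previous proof. By \eqref{Lbound} and \hL,
\[
\cA(\rho,\varphi)-\cA(\xi,\varphi)\le\int\big(L_{\ba(x,\rho)}\varphi(x)-L_{\ba(y,\rho)}\varphi(y)\big)\pi(dx,dy)+\ell W_1(\rho,\xi).
\]
This proves the first implication.

For the second, \hL\ allows us to assume that $\eta$ has a density. Put $\rho=(1-\eps)\eta+\eps\delta_x$ and $\xi=(1-\eps)\eta+\eps\delta_y$. Any $\varphi\in\cT(x,y)$ is a potential of this pair and is differentiable $(\rho+\xi)$-almost everywhere. Proposition~\ref{dual} and \hL\ give
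\[
\eps\big(L_{\ba(x,\rho)}\varphi(x)-L_{\ba(y,\xi)}\varphi(y)\big)-\ell\eps|x-y|\le\lambda\eps|x-y|.
\]
Divide by $\eps$ and let $\eps\to0$.
\end{proof}

\begin{corollary}\label{corA}
Assumption \hA\ implies \hCw\omega\ with $\omega$ linear, \hL\ with $\ell=L_b+2L_\mu$, and \hD\lambda\ with $\lambda=2L_b+3L_\mu$. In particular, under \hA\ the flow of \cite{AB} gives the only weak solution of \eqref{weak} for each initial law.
\end{corollary}
\begin{proof}
The first two claims are contained in \eqref{Alip}. Combining \eqref{transl}, \eqref{Lbound} and \eqref{Alip} gives \hT k with $k=L_b+L_\mu$. Apply Theorems~\ref{two} and~\ref{weakthm}.
\end{proof}

\subsection{Probabilistic representation}

A \emph{Boltzmann process} on $[0,T]$ is a c\`adl\`ag process $X$ whose marginals $f_t\in\cP_1$ satisfy $\int_0^Tm(f_t)dt<\infty$, and such that
\[
\varphi(X_t)-\int_0^tL_{\ba(X_s,f_s)}\varphi(X_s)\,ds
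\]
is a martingale for every $\varphi\in C^1_b$. By It\^o's formula, this includes the solutions of the Poisson driven equation of \cite{AB}.

For existence we use the superposition principle of Fournier and Xu~\cite{FX} (see also~\cite{RXZ}). It states that if $\|\bc_t(x)\|\le C(1+|x|)$ on $[0,T]\times\R^d$, then every solution of \eqref{lin} is the family of marginals of a c\`adl\`ag solution of the martingale problem for $(L_{\bc_t})$. The passage from compactly supported test functions to $C^1_b$ is by dominated convergence.

\begin{theorem}\label{process}
Assume \hC\ and \hD\lambda, and let $\rho\in\cP_1$.

{\rm(i)} A Boltzmann process with initial law $\rho$ exists, and every such process has marginals $\theta_t\rho$.

{\rm(ii)} If \hL\ holds, this process is unique in law. In particular, this is so under \hA.

{\rm(iii)} There are coefficients of the form \eqref{binary} satisfying \hD0, and a law $\rho$, for which it is not unique in law.
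\end{theorem}
\begin{proof}
(i) Apply the superposition principle to $f_t=\theta_t\rho$. The marginals of any Boltzmann process form a weak solution, so Theorem~\ref{weakthm} identifies them.

(ii) By Theorem~\ref{two}, \hT k holds with $k=\lambda+\ell$. Fix $\eta\in\cP_1$. The coefficients $(x,\xi)\mapsto\ba(x,\eta)$ do not depend on the law, and they satisfy \hC\ and \hT k. They therefore satisfy \hD k. Proposition~\ref{dual}(ii) yields, for all $\xi,\xi'\in\cP_1$,
\begin{equation}\label{frozen}
W_1\big(S_h^{\ba(\cdot,\eta)}\xi,S_h^{\ba(\cdot,\eta)}\xi'\big)\le(1+kh)W_1(\xi,\xi')+o(h).
\end{equation}
Let $g,g'$ solve \eqref{lin} with $\bc_t=\ba(\cdot,f_{s+t})$, for a fixed $s$. By Lemma~\ref{tangent} and \eqref{frozen}, the absolutely continuous function $w(t)=W_1(g_t,g'_t)$ satisfies $w'\le kw$ almost everywhere. So this linear equation has at most one solution for each initial law.

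We conclude as in \cite[Theorem 4.4.2]{EK}. Suppose that two Boltzmann processes starting from $\rho$ have the same $n$-dimensional marginals; this holds for $n=1$ by (i). Take $s_1<\dots<s_n=s$ and a bounded function $\Phi\ge0$ with $\E\Phi(X_{s_1},\dots,X_{s_n})=1$. For either process, the formula
\[
\<\varphi,g_t\>=\E[\Phi(X_{s_1},\dots,X_{s_n})\varphi(X_{s+t})]
\]
defines a solution of the linear equation above. The required integrability follows from $g_t\le\|\Phi\|_\infty f_{s+t}$. The two solutions have the same initial law, so they coincide. Hence the $(n+1)$-dimensional marginals agree.

Part (iii) is proved in Appendix~\ref{app}.
\end{proof}

\section{Particle system approximation}\label{particles}

We take the scheme of \cite[Section 4]{AB}. Fix a grid $\cG=\{t_j\}$ of $[0,T]$ and independent variables $X^1_0,\dots,X_0^N$ of law $\rho$, and put $\hat\rho_t=N^{-1}\sum_i\delta_{X^i_t}$. Given the past up to $t_j$, the particles move on $[t_j,t_{j+1}]$ as independent L\'evy processes with characteristics $\ba(X^i_{t_j},\hat\rho_{t_j})$. Let $f_t=\theta_t\rho$, and let
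\[
\eps_N=\sup_{t\le T}\E W_1(\hat f^N_t,f_t),
\]
where $\hat f^N_t$ is the empirical measure of $N$ independent samples of $f_t$. The expectation is a $2$-Lipschitz function of $f_t$ and tends to $0$ for each $t$. Since $\{f_t:t\le T\}$ is compact, $\eps_N\to0$.

\begin{theorem}
Assume \hCw\omega, \hL\ and \hD\lambda. There is a constant $C$, independent of $N$ and $\cG$, such that for $t\le T$ and $p\le N$,
\[
\E W_1(\hat\rho_t,f_t)+\frac1pW_1\big(\cL(X^1_t,\dots,X^p_t),f_t^{\otimes p}\big)\le C\big(\omega(|\cG|)+\eps_N\big).
\]
\end{theorem}
\begin{proof}
Let $\mathbf W$ be the transport distance on $(\R^d)^N$ for the cost $N^{-1}\sum_i|x_i-y_i|$. Between product measures, it is at most the average of the distances between the factors. Let $F_t$ be the law of the system and $w(t)=\mathbf W(F_t,f_t^{\otimes N})$. The triangle inequality gives
\begin{equation}\label{emp}
\E W_1(\hat\rho_t,f_t)\le w(t)+\eps_N.
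\end{equation}
By exchangeability, the second term in the statement is at most $w(t)$. The growth bound in \hC\ gives $\E|X^i_t-X^i_s|\le C|t-s|$, so $w$ is Lipschitz.

Fix $t\in[t_j,t_{j+1})$, and let $\mathbf S_h$ be the Markov kernel that moves the $N$ coordinates independently by $S_h^{\ba(\cdot,f_t)}$. We make three comparisons. First, since $f$ is tangent,
\[
\mathbf W(f_{t+h}^{\otimes N},\mathbf S_hf_t^{\otimes N})\le W_1(f_{t+h},\Theta_hf_t)=o(h).
\]
Second, apply \eqref{frozen} to Dirac masses and integrate against an optimal coupling of $F_t$ and $f_t^{\otimes N}$. The difference quotients are dominated by $\|\ba(x_i,f_t)\|+\|\ba(y_i,f_t)\|$, so Fatou's lemma gives
\[
\mathbf W(\mathbf S_hF_t,\mathbf S_hf_t^{\otimes N})\le(1+kh)w(t)+o(h).
\]
Third, condition on the past up to $t$ and use Lemma~\ref{levy}(i). For small $h$,
\begin{align*}
h^{-1}\mathbf W(F_{t+h},\mathbf S_hF_t)&\le\E\|\ba(X^1_{t_j},\hat\rho_{t_j})-\ba(X^1_t,f_t)\|\\
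&\le C\omega(|\cG|)+\ell\,\E W_1(\hat\rho_t,f_t).
\end{align*}
With \eqref{emp}, these bounds give $w'\le(k+\ell)w+C\omega(|\cG|)+\ell\eps_N$ almost everywhere. Since $w(0)=0$, Gronwall's lemma concludes.
\end{proof}

Suppose that the $f_t$ have bounded moments of some order $q>2$. Then \cite[Theorem 1]{FG} bounds $\eps_N$ by a multiple of $N^{-1/2}$, $N^{-1/2}\log(1+N)$ or $N^{-1/d}$, for $d=1$, $d=2$ or $d\ge3$ respectively. These are the rates of \cite[Theorem 4.1]{AB}.

\section{The Boltzmann equation}\label{boltz}

Let $d=3$, $a\in(0,1)$ and $\mu(dz)=\beta(\zeta)d\zeta d\phi$ for $z=(\zeta,\phi)\in(0,\pi)\times(0,2\pi)$, with $0<\int\zeta\beta(\zeta)d\zeta<\infty$. The homogeneous equation for hard potentials corresponds to
\[
b=0,\qquad\gamma=|v-x|^a,\qquad c=\frac{1-\cos\zeta}2(v-x)+\frac{\sin\zeta}2\Delta(v-x,\phi).
\]
Here $\phi\mapsto\Delta(w,\phi)$ runs at constant speed through the circle of radius $|w|$ orthogonal to $w$. The corresponding characteristics satisfy $\|\bn(x,v)\|\le C|x-v|^{1+a}$.

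Let $H_\Gamma$ be the projection on the ball of radius $\Gamma\ge1$, and put $\bn^\Gamma(x,v)=\bn(H_\Gamma x,H_\Gamma v)$. By \cite[Lemma 5.1]{AB}, these truncated coefficients satisfy \hA\ with $L_\mu\le C\Gamma^a$. (The first term of $c$ is printed there with the opposite sign, which does not affect the lemma.) Let $\theta^\Gamma$ be their flow and $\Theta^{\Gamma,\cG}$ their Euler scheme. The convergence of $\theta^\Gamma$ as $\Gamma\to\infty$ is left open in \cite{AB}.

\begin{theorem}
{\rm(i)} The smallest $\lambda$ for which $\theta^\Gamma$ satisfies \eqref{stab} lies between two positive multiples of $\Gamma^a$.

{\rm(ii)} Let $f$ be a weak solution of the untruncated equation such that $\sup_{t\le T}\int e^{|v|^q}f_t(dv)<\infty$ for some $q>a$. There is a constant $C$ such that, for all $\Gamma\ge1$, $t\le T$ and every grid $\cG$ of $[0,t]$,
\begin{align*}
W_1(f_t,\theta^\Gamma_tf_0)&\le Ce^{C\Gamma^a-\Gamma^q/2},\\
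W_1(f_t,\Theta^{\Gamma,\cG}f_0)&\le Ce^{C\Gamma^a}\big(|\cG|+e^{-\Gamma^q/2}\big).
\end{align*}
\end{theorem}
\begin{proof}
(i) The upper bound is Corollary~\ref{corA}. For the lower bound, use \eqref{3pt} with $y=v=0$, $|x|=\Gamma$ and $\varphi(w)=|w+\delta x|$. We have $\Lambda_\varphi(0,0)=0$. After a collision between $x$ and $0$, the two speeds are $\Gamma\cos(\zeta/2)$ and $\Gamma\sin(\zeta/2)$. Letting $\delta\downarrow0$, we get
\[
\lambda\ge\Gamma^a\int\big(\cos(\zeta/2)+\sin(\zeta/2)-1\big)\mu(dz),
\]
and the integral is positive.

(ii) The curve $f$ solves \eqref{lin} with $\bc_t(x)=\int\bn(x,v)f_t(dv)$. We apply \eqref{error} to the truncated coefficients. The bracket in \eqref{error} is at most
\[
C\iint(|x|+|v|)^{1+a}1_{\{|x|\vee|v|>\Gamma\}}f_s(dx)f_s(dv)\le Ce^{-\Gamma^q/2}.
\]
This gives the first bound. The second follows from \eqref{euler}, with $\omega(r)=C\Gamma^ar$ and $M,\lambda\le C\Gamma^a$.
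\end{proof}

So the truncated flows converge to $f$, although their Lipschitz exponents diverge. The choice $\Gamma^q=2\log(1/|\cG|)$ gives an Euler error $|\cG|^{1-o(1)}$. The balance between $\Gamma^a$ and an exponential tail is the idea of Fournier and Mouhot~\cite{FMo}.

A solution as in (ii) exists, for every $q\in(a,p)$, under the following conditions \cite[Theorem 1.1]{FMi}. The initial law satisfies $\int e^{|v|^p}f_0(dv)<\infty$ for some $p\in(a,2)$. The function $\beta$ vanishes on $[\pi/2,\pi)$. On $(0,\pi/2)$ it is comparable to $\zeta^{-1-s}$ for some $s\in(0,1)$, and it is a nondecreasing convex $C^1$ function of $\cos\zeta$.

\appendix
\section{Technical proofs}\label{app}

\begin{proof}[Proof of Proposition~\ref{sharp}]
(i) Take $\nu=0$ and $b(x)=1-\omega(x_+)$. Since $b$ is nonincreasing, \hT0 holds, and so does \hD0. We have $\Theta_h\delta_0=\delta_h$ and $\theta_h\delta_0=\delta_{x(h)}$, where $x'=b(x)$ and $x(0)=0$. For small $h$ we have $x(s)\ge s/2$ on $[0,h]$. By concavity,
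\[
h-x(h)\ge\int_0^h\omega(s/2)\,ds\ge h\omega(h)/4.
\]

(ii) Take $\ba(0)=0$ and $\ba(x)=\omega(|x|)(-s,\delta_s)$ for $x\ne0$, where $s$ is the sign of $x$. Then \hCw{4\omega} holds. To check \hT0 we may assume $x>y$, by symmetry. Let $\varphi\in\cT(x,y)$, so that $\varphi'(x)=\varphi'(y)=1$, and put $g_\pm(u)=\varphi(u\pm1)-\varphi(u)\mp1$. For $u\in\{x,y\}$,
\[
L_{\ba(u)}\varphi(u)=\omega(u_+)g_+(u)+\omega(u_-)g_-(u).
\]
We have $g_+(x)\le g_+(y)\le0$ and $0\le g_-(x)\le g_-(y)$. Moreover $\omega(x_+)\ge\omega(y_+)$ and $\omega(x_-)\le\omega(y_-)$. Both terms are thus smaller at $x$ than at $y$, which is \hT0. The flow is therefore a contraction. It fixes $\delta_0$, so $|\theta_1\delta_{x_h}|\le x_h\le1/2$.

The Euler chain $(X_j)$ started at $x_h$ is a martingale, so $|X_j|$ is a submartingale. If $X_j=\pm x_h$, then $X_{j+1}=\pm(\mathcal N-x_h)$, where $\mathcal N$ is a Poisson variable with mean $2x_h$. The chain thus alternates between $x_h$ and $-x_h$ until its first jump, and
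\[
\E|\mathcal N-x_h|=x_h+2x_he^{-2x_h}.
\]
Summing the increments, and using $2nx_h=\omega(x_h)\le1$, we get
\[
\E|X_n|\ge x_h+\sum_{j=1}^n2x_he^{-2jx_h}\ge x_h+\omega(x_h)/e.
\]
Hence $W_1(\Theta^\cG\delta_{x_h},\theta_1\delta_{x_h})\ge\omega(x_h)/e$, which gives the claim.

(iii) Take $\nu=0$, $b=1$ on $(-\infty,0]$ and $b=-1$ on $(0,\infty)$. Condition \hT0 holds. It implies \hD0, because the first part of the proof of Theorem~\ref{two} does not use continuity. The orbit from $\delta_0$ of a Lipschitz flow solution would be a weak solution. Testing it with $\varphi(x)=x^2/(1+x^2)$ gives $f_t=\delta_0$ for all $t$. This contradicts \eqref{weak}, since $b(0)=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{process}(iii)]
Let $d=1$. Put $\bn(x,x)=0$ and, for $x\ne v$,
\[
\bn(x,v)=\big(0,\kappa(x,v)\delta_{v-x}\big),\qquad\kappa(x,v)=|x-v|^{-3/4}\frac{(xv)_+}{x^2+v^2}.
\]
Since $\|\bn(x,v)\|\le|x-v|^{1/4}$, the map $\bn$ is continuous and satisfies \eqref{binary}. The symmetry of $\kappa$ gives $\Lambda_\varphi=0$. So \hD0 holds and $\theta_t=Id$. Let
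\[
\rho=c_0\sum_{n\ge0}2^{-n/4}(\delta_{2^{-n}}+\delta_{-2^{-n}}),
\]
with $c_0$ the normalizing constant. Write $L=L_{\ba(\cdot,\rho)}$ and let $s$ be the sign function. We construct two different families $(u_t)$ such that $u_0=s$, $|u_t|\le1$, $\<u_t,\rho\>=0$, and
\begin{equation}\label{ueq}
\<\varphi u_t,\rho\>=\<\varphi s,\rho\>+\int_0^t\<u_rL\varphi,\rho\>\,dr,\qquad\varphi\in C^1_b.
\end{equation}
The first is $u_t=s$. It satisfies \eqref{ueq} because $s(x)\kappa(x,v)$ is symmetric.

For the second, consider on $L^2(\rho)$ the form
\[
\cE(u,w)=\frac12\iint_{x\ne v}(u(x)-u(v))(w(x)-w(v))\kappa(x,v)\rho(dx)\rho(dv).
\]
It is closed on its maximal domain, by Fatou's lemma. Lipschitz functions belong to this domain and are stable under normal contractions. Their closure $\mathcal D$ is therefore the domain of a Dirichlet form \cite[Theorem 3.1.1]{FOT}. The associated symmetric Markov semigroup $T_t$ satisfies $T_t1=1$, and it maps $L^2(\rho)$ into $\mathcal D$ for $t>0$. For $\varphi\in C^1_b$, the function $L\varphi$ is bounded on the support of $\rho$, and $\cE(\varphi,w)=-\<wL\varphi,\rho\>$ for $w\in\mathcal D$. Hence $u_t=T_ts$ satisfies all the requirements.

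The product of the masses of $2^{-n}$ and $2^{-n-1}$ with $\kappa(2^{-n},2^{-n-1})$ is a constant multiple of $2^{n/4}$. For Lipschitz $w$, the Cauchy--Schwarz inequality gives
\[
|w(1)-w(0)|\le\sum_{n\ge0}|w(2^{-n})-w(2^{-n-1})|\le C\,\cE(w,w)^{1/2}.
\]
The same holds at $-1$. So $|w(1)-w(-1)|\le2C\,\cE(w,w)^{1/2}$, and this inequality extends to $\mathcal D$. As $\cE(s,s)=0$, we have $s\notin\mathcal D$. Thus $T_ts\ne s$ for $t>0$.

For either family, the probabilities $(1\pm u_t)\rho$ solve \eqref{lin} with $\bc_t=\ba(\cdot,\rho)$. The superposition principle gives two solutions $\mathbb P^\pm$ of the martingale problem with these marginals. The mixture $(\mathbb P^++\mathbb P^-)/2$ has constant marginals $\rho$, so it is the law of a Boltzmann process. Under this law,
\[
\E[s(X_0)s(X_t)]=\<su_t,\rho\>.
\]
For $t>0$, this equals $1$ for the first family and is less than $1$ for the second.
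\end{proof}

\end{document}
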